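# A Short Proof of the Regret Bound for Interior-Point Online Stochastic Bin Packing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In online stochastic bin packing, $T$ items with i.i.d. integer sizes arrive one by one and are placed irrevocably into bins of capacity $B$. Gupta and Radovanović showed that a greedy rule, PD-exp, which never estimates the size distribution, has expected regret at most $\sqrt{4BT}$ when $T$ is known and $\sqrt{8BT}$ when it is not. Their proof builds a randomized comparison policy from an optimal fractional packing and bounds its drift case by case. We prove both bounds, for the same algorithm and with the same constants, from one induction and one Taylor estimate. No comparison policy or linear program is needed. The same argument recovers their guarantee for bounded inventory and sharpens their guarantees for tail probabilities and for non-i.i.d. input.

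## 1. Introduction

Bin packing asks for a partition of a list of items into as few bins of capacity $B$ as possible. In the online version each item must be assigned before the next is seen, as when a factory cuts orders from stock of a fixed length or a clinic books appointments into working days.

**Online stochastic bin packing:** When sizes are drawn independently from a distribution $F$, an algorithm is judged by its *regret*. This is the expected number of bins it uses beyond the best packing in hindsight.

**Distribution-oblivious packing:** Gupta and Radovanović (2020), henceforth GR, proved that $O(\sqrt{BT})$ regret is attainable for every $F$ on the integers by a rule that looks only at the arriving item and the current bin levels. The rule takes one line to state. Its analysis rests on a drift lemma whose proof occupies several pages.

This paper asks: *can the guarantee be read directly from the algorithm's own potential function?* We show that it can. The complete proof is Section 4.3.

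## 2. Model Notation and Definitions

The capacity $B\ge 2$ is an integer. The sizes $Y_1,\dots,Y_T$ lie in $\{1,\dots,B\}$. Except in Section 5, they are i.i.d. with distribution $F=(p_j)$.

The *level* of a bin is the total size of its contents. A packing is summarized by $\mathbf N=(N(1),\dots,N(B))$, where $N(h)$ counts the bins of level $h$. We write $\mathbf N_t$ for the state after $t$ items, so $\mathbf N_0=\mathbf 0$.

**Action space:** A level $h\in\{0,\dots,B-j\}$ is *feasible* for an item of size $j$ if $h=0$ (a new bin) or $N(h)\ge1$. Placing the item there raises $N(h+j)$ by one and, if $h>0$, lowers $N(h)$ by one.

**Metric:** The cost of a packing is its number of bins, $|\mathbf N|=\sum_{h=1}^B N(h)$. We write $\mathrm{OPT}_n$ for the fewest bins that hold $n$ independent samples from $F$, and $x^+=\max\{x,0\}$.

## 3. Prior Work and Our Contributions

**Distribution-aware and learning-based packing:** Rhee and Talagrand (1993) obtain regret $O(\sqrt T\log^{3/4}T)$ for arbitrary distributions by solving offline problems on past items. Liu and Li (2021) obtain $O(\sqrt T)$ in a similar way when $T$ is known. Banerjee and Freund (2020) obtain a distribution-dependent constant when $F$ and $T$ are both known. None of these results concerns PD-exp.

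**Drift analysis by a comparison policy:** Csirik et al. (2006) analyzed the Sum-of-Squares rule by comparing it with a randomized policy. That policy identifies the arrival with a random item of an ideal packing, reorders the item's bin according to the current state, and places the item according to its position relative to a threshold index. GR extend this construction to bins that are not full (their Lemma 1). They repeat the case analysis for bounded inventory and again for non-i.i.d. input. Gupta (2021) uses a comparison policy for multiway matching. We know of no earlier proof of the PD-exp bounds other than that of GR.

**Weight functions and dual prices:** Our argument uses several known ideas.

- Item weights that total at most one in every bin give a lower bound on the optimum. This device goes back to Johnson et al. (1974). It appears under the name *dual feasible functions* in Lueker (1983) and Fekete and Schepers (2001).
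- Charging an arrival for its best option under current prices is standard in online stochastic optimization (Gupta and Molinaro 2014, Agrawal and Devanur 2015).
- Our level prices are one minus the dual variables in the expository mirror-descent discussion of GR (their Appendix B).
- The final telescoping sum is the usual drift-plus-penalty step (Neely 2010), which GR also use.

### 3.1 Main Ideas and Results

Price each level by the marginal effect that a bin of that level has on the potential. Placing size $j$ at level $h$ then costs about $w(h+j)-w(h)$. Let the *weight* of size $j$ be its cheapest feasible cost.

If all levels were feasible, these costs would telescope along any bin, and no bin would weigh more than one. The difficulty is that the algorithm can use only occupied levels, and this restriction can raise the cheapest cost. For example, take $B=5$ and $\mathbf N=(0,1,0,2,0)$. Both feasible moves for size 2 have positive cost, while the infeasible move from level 1 to level 3 costs zero.

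Our one new observation resolves this. *If only items of positive weight are stacked, the price rises with each item, and a non-full level of positive price is occupied.* So the costs telescope after all. This replaces the comparison policy, the reordering, the threshold index and the case analysis.

We prove the following, using the numbering of GR's arXiv version for comparison.

1. **The main regret bounds** (Theorems 1 and 2; GR Theorems 2 and 3). The constants are unchanged. The condition $\epsilon_t<1$ in GR's drift lemma is not needed.
2. **Concentration** (Theorem 3; GR Theorem 4). The tail bound no longer depends on $B$.
3. **Bounded inventory** (Theorem 4; GR Theorem 5).
4. **Non-i.i.d. input** (Theorem 5; GR Theorem 8). The error term is smaller, and independence is not required.

## 4. Online Stochastic Bin Packing with i.i.d. Arrivals

Sections 4.1 and 4.2 give the benchmark, the algorithm and the guarantees. Section 4.3 proves the two main theorems in full. The proofs of the supplementary Theorems 3–5 are in Appendix A.

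### 4.1 Preliminaries

As in GR, the benchmark is the optimal number of bins per item,
$$b(F)=\lim_{n\to\infty}\frac{\mathbf E[\mathrm{OPT}_n]}{n}.$$
Two lists can be packed separately, so $\mathbf E[\mathrm{OPT}_n]$ is subadditive in $n$. The limit therefore exists and equals the infimum. In particular $T\,b(F)\le\mathbf E[\mathrm{OPT}_T]$, so a bound on $\mathbf E|\mathbf N_T|-T\,b(F)$ is also a bound on regret.

### 4.2 The Primal-Dual algorithm and its guarantees

**Algorithm PD-exp (GR).** The parameters are $\kappa>0$ and a sequence $\epsilon_t>0$. Place item $t$ at a feasible level for which the resulting state minimizes
$$\mathcal L_t(\mathbf N)=|\mathbf N|+\frac{\kappa}{\epsilon_t}\sum_{h=1}^{B-1}e^{-\epsilon_tN(h)}.$$
Ties may be broken by any online rule.

**Theorem 1 (Known horizon).** *For every $F$, PD-exp with $\kappa=1$ and $\epsilon_t=\sqrt{B/T}$ satisfies*
$$\mathbf E|\mathbf N_T|\le T\,b(F)+\sqrt{4BT}.$$

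**Theorem 2 (Unknown horizon).** *For every $F$ and every $T\ge1$, PD-exp with $\kappa=1$ and $\epsilon_t=\sqrt{B/(2(t+1))}$ satisfies*
$$\mathbf E|\mathbf N_T|\le T\,b(F)+\sqrt{8BT}.$$

**Theorem 3 (Concentration).** *In the setting of Theorem 2, for every $a>0$,*
$$\Pr\big[\,|\mathbf N_T|\ge T\,b(F)+\sqrt{8BT}+a\,\big]\le e^{-2a^2/T}.$$

GR state a tail probability of $T^{-\lambda}$ at $a=\sqrt{2\lambda\delta T\log T}$, with $\delta=4+\frac52\sqrt B$. Theorem 3 gives this with $\delta=\frac14$.

### 4.3 Proof of Theorems 1 and 2

A *price vector* is a function $w:\{0,\dots,B\}\to(-\infty,1]$ with $w(0)=0$. It gives size $j$ the *weight*
$$z_w(j)=\Big(\min\big\{\,w(h+j)-w(h)\;:\;0\le h\le B-j,\ \text{ and } h=0\text{ or }w(h)>0\,\big\}\Big)^+.\tag{1}$$

**Lemma 1.** *For every price vector $w$ and every distribution $F$, we have $\sum_j p_j\,z_w(j)\le b(F)$.*

*Proof.* Take any items that fit in one bin, and discard those of weight zero. Let $j_1,\dots,j_k$ be the remaining sizes, and put $h_0=0$ and $h_i=j_1+\dots+j_i$. We claim that
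$$w(h_i)\ge z_w(j_1)+\dots+z_w(j_i)\qquad(0\le i\le k).$$
This holds for $i=0$. If it holds for some $i<k$, then $h_i=0$ or $w(h_i)>0$. So $h_i$ is a candidate in the minimum (1) for size $j_{i+1}$. That minimum equals $z_w(j_{i+1})$, because the weight is positive. Hence $w(h_{i+1})\ge w(h_i)+z_w(j_{i+1})$, and the claim follows.

The bin therefore weighs at most $w(h_k)\le1$. Summing over the bins of an optimal packing of $n$ samples and taking expectations gives $n\sum_jp_jz_w(j)\le\mathbf E[\mathrm{OPT}_n]$. Divide by $n$ and let $n\to\infty$. ∎

Now let $\kappa=1$. We shift the potential so that it starts at zero:
$$\phi_\epsilon(x)=\int_0^x(1-e^{-\epsilon u})\,du,\qquad \Psi_\epsilon(\mathbf N)=N(B)+\sum_{h=1}^{B-1}\phi_\epsilon(N(h)).$$
Then $\mathcal L_t=\Psi_{\epsilon_t}+(B-1)/\epsilon_t$, so PD-exp minimizes $\Psi_{\epsilon_t}$ at time $t$.

**Lemma 2.** *Fix $\epsilon>0$ and a state $\mathbf N$. Set $w(0)=0$, $w(B)=1$, and $w(h)=1-e^{-\epsilon N(h)}$ for $0<h<B$. Then each size $j$ has a feasible placement that raises $\Psi_\epsilon$ by at most $z_w(j)+\epsilon$.*

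*Proof.* Let $h$ attain the minimum in (1). It is feasible, since for $0<h<B$ a positive price means $N(h)\ge1$. On $[0,\infty)$ we have $\phi_\epsilon''\le\epsilon$, so Taylor's theorem gives
$$\phi_\epsilon(n\pm1)-\phi_\epsilon(n)\le\pm(1-e^{-\epsilon n})+\epsilon/2\qquad(n,\ n\pm1\ge0).$$
Thus the bin gained at level $h+j$ adds at most $w(h+j)+\epsilon/2$, and the bin lost at level $h$ adds at most $-w(h)+\epsilon/2$. The same bounds hold when $h+j=B$ or $h=0$, where the contributions are exactly $1$ and $0$. The total is at most $z_w(j)+\epsilon$. ∎

*Proof of Theorems 1 and 2.* Let $z_t$ be the weights that Lemma 2 assigns to $\epsilon_t$ and $\mathbf N_{t-1}$. Since PD-exp is greedy,
$$\Psi_{\epsilon_t}(\mathbf N_t)\le\Psi_{\epsilon_t}(\mathbf N_{t-1})+z_t(Y_t)+\epsilon_t .$$
In both theorems $\epsilon_t$ is non-increasing, and lowering $\epsilon$ can only lower $\Psi_\epsilon$, as the integrand shows. So these inequalities telescope from $\Psi_{\epsilon_1}(\mathbf 0)=0$. Using $|\mathbf N_T|\le\mathcal L_T(\mathbf N_T)$, we get on every sample path
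$$|\mathbf N_T|\le\sum_{t=1}^Tz_t(Y_t)+R,\qquad R=\sum_{t=1}^T\epsilon_t+\frac{B}{\epsilon_T}.\tag{2}$$
The function $z_t$ is determined before $Y_t$ is drawn, so Lemma 1 gives $\mathbf E[z_t(Y_t)]\le b(F)$. Hence $\mathbf E|\mathbf N_T|\le T\,b(F)+R$.

In Theorem 1, $R=\sqrt{4BT}$. In Theorem 2, the bound $\sum_{t=1}^T(t+1)^{-1/2}\le2(\sqrt{T+1}-1)$ gives
$$R\le\sqrt{2B}\,\big(2\sqrt{T+1}-1\big)\le\sqrt{8BT},$$
where the last step uses $\sqrt{T+1}\le\sqrt T+\frac12$ for $T\ge1$. ∎

### 4.4 Bounded inventory guarantees

GR also give a rule, PD-tquad, that keeps at most $\eta$ bins of each level open, where $\eta$ is a positive integer. Let $\widetilde N(h)$ count the open bins of level $h$. The rule places each item in a new or open bin so as to minimize
$$\mathcal L^{\rm tq}=|\mathbf N|+\frac1{2\eta}\sum_{h=1}^{B-1}\big((\eta-\widetilde N(h))^+\big)^2 .$$
If a level then has $\eta+1$ open bins, one of them is closed permanently.

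**Theorem 4 (Bounded inventory).** *For every $F$, PD-tquad satisfies*
$$\mathbf E|\mathbf N_T|\le T\Big(b(F)+\frac1\eta\Big)+\frac{B\eta}2.$$

## 5. Analysis for Non-i.i.d. Input Sequences

**Model:** The sizes may now form any random process. Let $F_u$ be the conditional law of $Y_u$ given everything before time $u$, and write $F_u(j)$ for its mass at $j$.

The benchmark, due to GR, averages these laws over short windows.

**Definition.** An *$L$-bounded fractional partition* is a doubly stochastic $T\times T$ matrix $(q_t(u))$ in which each row $q_t$ is supported within $L$ consecutive times. Its *smoothed distributions* are $\hat F_t=\sum_uq_t(u)F_u$.

**Theorem 5.** *Run PD-exp with $\epsilon_t=\epsilon>0$ and $\kappa\ge1-1/B$. For every $L\ge1$ and every $L$-bounded fractional partition,*
$$\mathbf E|\mathbf N_T|\le\mathbf E\Big[\sum_{t=1}^Tb(\hat F_t)\Big]+T\kappa\epsilon L+\frac{B\kappa}{\epsilon}.$$

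Theorem 8 of GR has $L+\frac32$ in place of $L$. It assumes independent sizes, $\epsilon L<1$, and $L\le\frac1\epsilon\log\frac{\kappa B}{B-1}$. The last condition forces $\kappa>1-1/B$, so Theorem 5 implies their statement.

## 6. Discussion and Open Questions

In every state, the weights (1) are a feasible dual solution for the offline problem. PD-exp pays the weight of the arriving item, up to a second-order error. We have not revisited GR's lower bound for bounded inventory or their rounding argument for continuous sizes.

**Open Questions**

1. **Polylogarithmic regret:** GR conjecture polylogarithmic regret, for a suitable choice of $\epsilon_t$, when the optimal dual solution is unique. Our proof discards the nonnegative gap $b(F)-\sum_jp_jz_t(j)$ in each round. Can this gap be shown to offset the error $\epsilon_t$?
2. **Dependence on the bin size:** The capacity enters (2) only through the number of levels. Can a distribution-oblivious rule avoid the resulting factor $\sqrt B$?

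## Appendix A. Proofs

### A.1 Proof of Theorem 3

We use the martingale form of Hoeffding's inequality (Hoeffding 1963). If $X_1,\dots,X_T\in[0,1]$ are adapted to a filtration $(\mathcal F_t)$, then for $a>0$,
$$\Pr\Big[\sum_{t=1}^T\big(X_t-\mathbf E[X_t\mid\mathcal F_{t-1}]\big)\ge a\Big]\le e^{-2a^2/T}.$$
Take $X_t=z_t(Y_t)$. Choosing $h=0$ in (1) shows that $X_t\in[0,1]$, and Lemma 1 bounds its conditional mean by $b(F)$. The theorem now follows from (2) and $R\le\sqrt{8BT}$. ∎

### A.2 Proof of Theorem 4

Let $g(x)=x+\frac1{2\eta}((\eta-x)^+)^2$. On $[0,\infty)$ its derivative $\min\{x/\eta,1\}$ is $(1/\eta)$-Lipschitz. A placement changes $\mathcal L^{\rm tq}$ by the same amount as it changes $N(B)+\sum_{h=1}^{B-1}g(\widetilde N(h))$.

Set $w(0)=0$, $w(B)=1$, and $w(h)=\widetilde N(h)/\eta$ for $0<h<B$. This is a price vector, and every level $0<h<B$ of positive price has an open bin. The Taylor estimate of Lemma 2, applied to $g$, shows that placing size $j$ greedily raises $\mathcal L^{\rm tq}$ by at most $z_w(j)+1/\eta$. Closing one of $\eta+1$ open bins does not change $\mathcal L^{\rm tq}$.

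By Lemma 1, the expected increase per item is at most $b(F)+1/\eta$. Finally, $\mathcal L^{\rm tq}$ starts at $(B-1)\eta/2$ and is never less than $|\mathbf N|$. ∎

### A.3 Proof of Theorem 5

To allow $\kappa<1$, define $\tilde z_w$ as in (1), with "$w(h)>0$" replaced by "$w(h)>1/B$". Lemma 1 still holds for $\tilde z_w$. If every item in a bin weighs at most $1/B$, the bin weighs at most one, since it holds at most $B$ items. Otherwise put a heaviest item first. Every nonempty partial sum of weights then exceeds $1/B$, and the same induction applies.

Write $\mathcal L$ for $\mathcal L_t$, which no longer depends on $t$. For a state $\mathbf N$, set $w_{\mathbf N}(0)=0$, $w_{\mathbf N}(B)=1$, and $w_{\mathbf N}(h)=1-\kappa e^{-\epsilon N(h)}$ for $0<h<B$. The function $x+\frac\kappa\epsilon e^{-\epsilon x}$ has second derivative at most $\kappa\epsilon$ on $[0,\infty)$. So, as in Lemma 2, placing size $j$ at a feasible level $h$ raises $\mathcal L$ by at most
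$$w_{\mathbf N}(h+j)-w_{\mathbf N}(h)+\kappa\epsilon.\tag{3}$$

Let $c_u(j)$ be the increase in $\mathcal L$ that PD-exp would incur in state $\mathbf N_{u-1}$ on an item of size $j$. Conditioning on the past at each time $u$, and using $\sum_tq_t(u)=1$, gives
$$\mathbf E|\mathbf N_T|\le\mathbf E[\mathcal L(\mathbf N_T)]=\frac{(B-1)\kappa}{\epsilon}+\mathbf E\Big[\sum_t\sum_uq_t(u)\sum_jF_u(j)\,c_u(j)\Big].\tag{4}$$

Fix a sample path and a row $t$. Adapting the "meet" packing of GR, let $\mathbf M$ be the coordinatewise minimum of the states $\mathbf N_{u-1}$ over all $u$ with $q_t(u)>0$. Put $w=w_{\mathbf M}$. Each count moves by at most one per arrival, so for each such $u$ and every level $h\ge1$,
$$M(h)\le N_{u-1}(h)\le M(h)+L-1.$$
It follows that
$$w\le w_{\mathbf N_{u-1}}\le w+\kappa\epsilon(L-1).\tag{5}$$

Let $h$ attain the minimum defining $\tilde z_w(j)$. If $h>0$, then $w(h)>1/B\ge1-\kappa$, which forces $M(h)\ge1$. Thus $h$ is feasible in $\mathbf N_{u-1}$, and (3) and (5) give $c_u(j)\le\tilde z_w(j)+\kappa\epsilon L$. Therefore
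$$\sum_uq_t(u)\sum_jF_u(j)\,c_u(j)\le\sum_j\hat F_t(j)\,\tilde z_w(j)+\kappa\epsilon L\le b(\hat F_t)+\kappa\epsilon L .$$
The last step is Lemma 1 for $\tilde z_w$. That lemma holds for every price vector and every distribution, so it applies on each sample path. Substituting into (4) proves the theorem. ∎
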